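\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ve{\varepsilon}
\def\ka{\kappa}
\def\te{\theta}
\def\rB{\mathrm B}
\def\rF{\mathrm F}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\def\fm{\mathfrak m}
\def\ba{\boldsymbol\alpha}
\def\bb{\boldsymbol\beta}
\def\bu{\mathbf u}
\def\bw{\mathbf w}
\def\Ex{\mathbb E\,}
\def\wW{\widetilde W}
\def\sodd{\sum_{m\text{ odd}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Maximal Kronecker coefficients]{Maximal Kronecker coefficients\\ for Durfee squares of every size}
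\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rB(n,k)$ be the largest Kronecker coefficient $g(\la,\mu,\nu)$ over partitions of~$n$ with Durfee squares of size at most~$k$. We give an explicit formula for $\rB(n,k)$ which is accurate up to a factor $e^{O(k)}$, uniformly in $n$ and~$k$. For fixed~$k$, we prove that $\rB(n,k)\sim C_k\,n^{4k^3-3k^2-3k+2}$. This closes the gap between the bounds of Pak and Panova, settles their conjecture on the lower bound, and describes the transition from polynomial growth to growth like $\sqrt{n!}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
A picture of the spring and a picture of the estuary do not tell you where the river runs. For the size of the \emph{Kronecker coefficients} $g(\la,\mu,\nu)$, there are two such pictures. When the three Young diagrams stay close to the first row and column, the coefficients grow at most polynomially in~$n$. When the diagrams are unrestricted, the largest coefficient is about $\sqrt{n!}$. One parameter leads from the first picture to the second: the size of the \emph{Durfee square}. In this paper we follow the largest coefficient all the way.

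\subsection{Fixed Durfee square}
For $\la\vdash n$, let $d(\la):=\max\{i:\la_i\ge i\}$ be the Durfee square size. Put
$$
\cH(n,k):=\{\la\vdash n \,:\, d(\la)\le k\},\qquad
\rB(n,k):=\max\big\{g(\la,\mu,\nu)\,:\,\la,\mu,\nu\in\cH(n,k)\big\}.
$$
Regev \cite{Reg} showed that $\rB(n,k)$ is polynomially bounded for every fixed~$k$. Explicit exponents were found by Pak and Panova, building on their bounds for partitions with few rows~\cite{PP1}.

\begin{thm}[{\cite[Thms 1.4 and 1.5]{PP2}}]\label{t:PP}
For every fixed $k\ge1$, we have
$$
\rB(n,k)=O\big(n^{4k^3+13k^2+31k}\big)\qquad\text{and}\qquad \rB(n,k)=\Omega\big(n^{k^3-3k^2-3k+3}\big).
$$
\end{thm}

The leading terms of the two exponents differ by a factor of~$4$. Pak and Panova predicted that the larger one is correct.

\begin{conj}[{\cite[Conj.~6.1]{PP2}}]\label{conj:PP}
There is a constant $c>0$ such that $\rB(n,k)\ge n^{4k^3-ck^2}$ for all $n,k\ge1$.
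\end{conj}

We begin with the exact asymptotics for fixed~$k$.

\begin{thm}\label{t:fixed}
For every $k\ge1$ there is a constant $0<C_k<\infty$ such that
$$
\rB(n,k)\sim C_k\,n^{\gamma(k)}\quad\text{as } n\to\infty,\qquad\text{where}\quad \gamma(k):=4k^3-3k^2-3k+2.
$$
\end{thm}

The constant $C_k$ is given in \eqref{eq:Ck} in terms of a random tensor.

\subsection{Growing Durfee square}
Without a restriction on the Durfee square, Stanley \cite{Sta} showed that the largest Kronecker coefficient is $\sqrt{n!}\,e^{-O(\sqrt n)}$. The shape of the maximizers was found in~\cite{PPY}. A recent preprint of Slonim \cite{Slo} gives $g(\la,\mu,\nu)\sim f^\la f^\mu f^\nu/n!$ when all three dimensions are $\sqrt{n!}\,e^{-O(\sqrt n)}$. Such partitions have $d(\la)\sim\frac2\pi\sqrt n$. Our main result covers all sizes of the Durfee square.

Let $1\le k\le\frac2\pi\sqrt n$. Define $t\in(0,1)$, and then $N$ and $T$, by
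\begin{equation}\label{eq:tNT}
n=\frac{8k^3\,t}{1-t^2}\,,\qquad N:=n\,\frac{1+t^2}{1-t^2}\,,\qquad T:=\frac1{n\,t^n}\left(\frac{1+t}{1-t}\right)^{4k^3}.
\end{equation}
Consider the complete elliptic integral
$$
J(s):=\int_{-\arcsin s}^{\arcsin s}\sqrt{s^2-\sin^2\te}\;d\te\;=\;s^2\int_{-1}^1\sqrt{\frac{1-u^2}{1-s^2u^2}}\;du\,.
$$
The ratio $J(s)/s$ increases from $0$ to $2$ on $(0,1]$. Thus there is a unique $s\in(0,1]$ with $J(s)/s=\pi k/\sqrt N$. For this $s$, let
$$
\Phi(s):=\frac12-\frac{J(s)\,J\big(\sqrt{1-s^2}\big)}{2\pi s^2}+\log\frac{2J(s)}{\pi s^2}\,,\qquad
\rF(n,k):=T\,s^{3k-3}\,e^{-3N\Phi(s)}.
$$

\begin{thm}[Main theorem]\label{t:main}
There is a universal constant $C>1$ such that
$$
C^{-k}\,\rF(n,k)\;\le\;\rB(n,k)\;\le\;C^{k}\,\rF(n,k)\qquad\text{for all}\quad 1\le k\le\tfrac2\pi\sqrt n\,.
$$
For all $k>\frac2\pi\sqrt n$, we have $\rB(n,k)=\sqrt{n!}\,e^{-O(\sqrt n)}$.
\end{thm}

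For bounded $k$ the error is a bounded factor, and for $k$ of order $\sqrt n$ it is the error in Stanley's theorem.

\subsection{Explicit estimates}
The elliptic integrals are needed only when $k^3>n$.

\begin{cor}\label{c:explicit}
With universal implied constants, we have:
\begin{align}
\rB(n,k)&=T\left(\frac{k}{2e^{3/4}\sqrt N}\right)^{3(k^2+k-1)}e^{O(k)}&&\text{for } n\ge k^3,\label{eq:k3}\\
\rB(n,k)&=\left(\frac{e}{2k^3}\right)^{4k^3}\left(\frac{k^{5/2}}{e^{3/4}}\right)^{3k^2+3k}n^{\gamma(k)}\,e^{O(k)}&&\text{for } n\ge k^4.\label{eq:k4}
\end{align}
\end{cor}

It follows that Conjecture~\ref{conj:PP} is true for large~$n$, and false if read literally for all~$n$. The threshold is $n=k^{\Theta(k)}$.

\begin{cor}\label{c:conj}
There is a universal constant $C$ such that $\rB(n,k)\ge n^{4k^3-5k^2}$ for all $k\ge1$ and $n\ge(2k)^{Ck}$. On the other hand, for every $c>0$ and all large enough $k$, we have $\rB(n,k)<n^{4k^3-ck^2}$ whenever $2\le n\le k^{k/c}$.
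\end{cor}

\subsection{Structure of the paper}
Section~\ref{s:basic} collects the results we use. Theorem~\ref{t:fixed} is proved in Section~\ref{s:fixed}. This also takes care of bounded $k$ in Theorem~\ref{t:main}. For large $k$, we write a character as an integral over positive and negative charges on the unit circle. Their equilibrium distribution is described in Section~\ref{s:eq}. We prove the upper bound in Section~\ref{s:upper}, and the lower bound and the corollaries in Section~\ref{s:lower}. Final remarks are in Section~\ref{s:finrem}.

\section{Definitions and basic results}\label{s:basic}

\subsection{Notation}
We follow \cite{Mac} for partitions and symmetric functions. We write $f\ll h$ for $f=O(h)$, and $f\asymp h$ for $f\ll h\ll f$. Implied constants are universal, except when $k$ is declared fixed. For an angle $\te$, we denote by $|\te|$ its distance to $2\pi\mathbb Z$.

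\subsection{Kronecker coefficients}
Recall that $g(\la,\mu,\nu)=\sum_{\rho\vdash n}\chi^\la(\rho)\chi^\mu(\rho)\chi^\nu(\rho)/z_\rho$. It is symmetric in the three partitions, is unchanged when two of them are conjugated, and is at most $\sqrt{n!}$. H\"older's inequality gives
\begin{equation}\label{eq:holder}
g(\la,\mu,\nu)\le\|\chi^\la\|\,\|\chi^\mu\|\,\|\chi^\nu\|,\qquad\text{where}\quad \|f\|:=\Big(\sum_{\rho\vdash n}|f(\rho)|^3/z_\rho\Big)^{1/3}.
\end{equation}
The \emph{monotonicity property} \cite{Man1} says that $g(\la+\al,\mu+\be,\nu+\zeta)\ge g(\la,\mu,\nu)$ whenever $g(\al,\be,\zeta)>0$. In particular, $\rB(n,k)$ is nondecreasing in~$n$. Bessenrodt and Behns \cite{BB} proved that $g(\la,\la,\la)>0$ for all $\la=\la'$.

\subsection{Hook Schur functions}
Let $x=(x_1,\dots,x_k)$ and $y=(y_1,\dots,y_k)$. For a symmetric function $f$, define $f(x|y)$ by the specialization
$$
p_m(x|y):=\sum_i x_i^m-(-1)^m\sum_i y_i^m .
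$$
The following facts are due to Berele and Regev \cite{BR}. The polynomial $s_\la(x|y)$ is the generating function of weakly increasing tableaux of shape $\la$ in the letters $1<\dots<k<1'<\dots<k'$, with no unprimed letter repeated in a column and no primed letter repeated in a row. It is nonzero if and only if $d(\la)\le k$. If $d(\la)=k$, write $\la=(k^k+\al)\cup\be'$ with $\ell(\al),\ell(\be)\le k$. Then
\begin{equation}\label{eq:factor}
s_\la(x|y)=s_\al(x)\,s_\be(y)\prod_{i,j}(x_i+y_j).
\end{equation}
For three such alphabets $X_1,X_2,X_3$, the \emph{triple Cauchy identity} reads
\begin{equation}\label{eq:cauchy}
\begin{aligned}
\sum_{\la,\mu,\nu\vdash n}g(\la,\mu,\nu)\,s_\la(X_1)s_\mu(X_2)s_\nu(X_3)
&=[z^n]\exp\sum_{m\ge1}p_m(X_1)p_m(X_2)p_m(X_3)\frac{z^m}m\\
&=[z^n]\prod_{w\text{ odd}}(1+zw)\prod_{w\text{ even}}(1-zw)^{-1}.
\end{aligned}
\end{equation}
Here $w$ runs over products of one variable from each alphabet, and the parity of $w$ is that of the number of $y$-variables in it.

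\subsection{Two determinantal formulas}
Denote the Cauchy determinant by
$$
\Delta(x,y):=\det\Big(\frac1{x_i+y_j}\Big)=\frac{\prod_{i<j}(x_i-x_j)(y_i-y_j)}{\prod_{i,j}(x_i+y_j)}\,.
$$
Let $d=d(\la)$, and let $a_j=\la_j-j$, $b_j=\la_j'-j$, $1\le j\le d$, be the Frobenius coordinates. For $k\ge d$ variables of each kind, Moens and Van der Jeugt \cite{MV} proved that
\begin{equation}\label{eq:MV}
s_\la(x|y)\,\Delta(x,y)=\pm\det\begin{pmatrix}\big(\frac1{x_i+y_j}\big)_{k\times k}&\big(x_i^{a_j}\big)_{k\times d}\\[2pt] \big(y_j^{b_i}\big)_{d\times k}&0\end{pmatrix}.
\end{equation}
For exactly $d$ variables of each kind, we have
\begin{equation}\label{eq:frob}
\chi^\la(\rho)=[x^ay^b]\;p_\rho(x|y)\,\Delta(x,y),
\end{equation}
where the Laurent expansion is taken in the domain $\max|y_j|<\min|x_i|$. Indeed, let $H$ and $E$ be the generating series of the $h_r$ and the $e_r$. By \cite[\S I.3, Exs 9 and 14]{Mac}, we have $s_\la=\det\big(s_{(a_i|b_j)}\big)$ and $\sum s_{(i|j)}u^iv^j=(H(u)E(v)-1)/(u+v)$. The expansion of $1/(u+v)$ contains only negative powers of $u$, so the term $-1$ may be dropped. Hence $s_\la=[x^ay^b]\,\Delta(x,y)\prod_iH(x_i)E(y_i)$. Now compare the coefficients of $p_\rho/z_\rho$.

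\subsection{A basic inequality}
For $q_m\ge0$ and $t>0$, we have
\begin{equation}\label{eq:coef}
[z^n]\exp\sum_{m\ge 1}\frac{q_mz^m}m\;\le\;\frac{\max_{m\le n}q_mt^m}{n\,t^n}\,\exp\sum_{m\le n}\frac{q_mt^m}m\,.
\end{equation}
This follows from the recurrence $nc_n=\sum_{m\le n}q_mc_{n-m}$ for the coefficients $c_n$ of the exponential.

\section{Asymptotics via the monotonicity property}\label{s:fixed}

In this section $k$ is fixed. We compute local averages of Kronecker coefficients, and then show that no coefficient is much larger than a nearby average.

\subsection{Local averages}
Call a triple in $\cH(n,k)^3$ \emph{full} if all three Durfee squares have size~$k$. Encode it by $\ba=(\al^1,\dots,\al^6)\in(\mathbb Z^k)^6$, where the $r$-th partition is $(k^k+\al^{2r-1})\cup(\al^{2r})'$. Write $g(\ba)$ for its Kronecker coefficient, and let $\dim\ba:=\prod_is_{\al^i}(1^k)$. The \emph{parity} of $\ba$ is that of $|\al^2|+|\al^4|+|\al^6|$.

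Let $\Sigma$ be the polytope of sextuples $\bu=(u^1,\dots,u^6)$ of nonnegative weakly decreasing vectors in $\mathbb R^k$ with $|u^{2r-1}|+|u^{2r}|=1$ for $r=1,2,3$. It has dimension $6k-3$ and contains $\overline\ba:=\ba/(n-k^2)$. Normalize the Lebesgue measure $d\bu$ so that the integer vectors parallel to $\Sigma$ form a lattice of covolume one.

Let $V^0=V^1=\mathbb C^k$, and let $\psi$ be a uniform random unit vector in the $4k^3$-dimensional space
$$
\bigoplus_{i+j+l\text{ even}}V^i\otimes V^j\otimes V^l\;\subset\;(V^0\oplus V^1)^{\otimes3}.
$$
The partial trace of $\psi\psi^*$ onto each of the three factors consists of two $k\times k$ diagonal blocks. Denote the six blocks by $M^1,\dots,M^6$, and let $\sigma$ be the law of their spectra. This is a probability measure on $\Sigma$. Finally, let
$$
D_n:=[z^n]\Big(\frac{1+z}{1-z}\Big)^{4k^3}\sim\frac{2^{4k^3}\,n^{4k^3-1}}{(4k^3-1)!}\,.
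$$

\begin{lemma}\label{l:weak}
Triples in $\cH(n,k)^3$ which are not full have $g=o(n^{\gamma(k)})$. For either parity, the measures which put mass $2^{3k^2}g(\ba)\dim\ba/D_n$ at $\overline\ba$, for all full triples of this parity, converge weakly to $\sigma/2$.
\end{lemma}

\begin{proof}
Take $X_1=(1^{k-1}|1^{k-1})$ and $X_2=X_3=(1^k|1^k)$ in \eqref{eq:cauchy}. We get
$$
\sum_{\la,\mu,\nu\,:\,d(\la)<k}g(\la,\mu,\nu)\,s_\mu(1^k|1^k)\,s_\nu(1^k|1^k)=O\big(n^{4k^3-4k^2-1}\big).
$$
The exponent is less than $\gamma(k)$, which gives the first claim. Next, $s_\la(1^k|1^k)=O(n^{k^2-k})$. Indeed, the primed entries in the first $k$ rows of a tableau can be chosen in $O(1)$ ways. The unprimed entries, and the entries below row $k$, can each be chosen in $O(n^{k(k-1)/2})$ ways. Thus, if all $6k$ variables have modulus $1+O(1/n)$, the triples which are not full contribute $o(n^{-3k^2}D_n)$ to \eqref{eq:cauchy}. Setting all variables to $1$ and using \eqref{eq:factor}, we see that the total mass of the two measures tends to~$1$.

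Let $\sigma_0,\sigma_1$ be their limits along a subsequence. Fix $\xi=(\xi^1,\dots,\xi^6)\in(\mathbb R^k)^6$ with distinct entries, and put
$$
I(\bu,\xi):=\prod_{i=1}^6\int_{\mathrm U(k)}\exp\tr\big(\diag(\xi^i)\,Y\diag(u^i)\,Y^*\big)\,dY.
$$
Weyl's character formula and the Harish-Chandra formula \cite{HC} for these integrals give, uniformly in~$\ba$,
$$
\prod_i s_{\al^i}\big(e^{\xi^i/n}\big)=\big(I(\overline\ba,\xi)+o(1)\big)\dim\ba .
$$
We apply \eqref{eq:cauchy} to $X_r=\big(e^{\xi^{2r-1}/n}\,\big|\pm e^{\xi^{2r}/n}\big)$, with the same sign for all~$r$.

For the plus sign, the last expression in \eqref{eq:cauchy} is a combination of Riemann sums over a simplex with $4k^3$ vertices. The squared moduli of the coordinates of $\psi$ are uniformly distributed on this simplex, so the expression is asymptotic to $D_n\,\Ex\exp\sum_i\tr(\diag(\xi^i)M^i)$. By unitary invariance, the expectation equals $\int I\,d\sigma$. Hence $\int I\,d(\sigma_0+\sigma_1)=\int I\,d\sigma$.

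For the minus sign, $p_m(X_r)=O(m/n)$ for $m\le n$. By \eqref{eq:coef} with $t=1$, the sum \eqref{eq:cauchy} is $O(1/n)=o(n^{-3k^2}D_n)$. In \eqref{eq:factor}, the three products $\prod(x_i+y_j)$ together have exact order $n^{-3k^2}$, and each full triple acquires the sign given by its parity. Hence $\int I\,d(\sigma_0-\sigma_1)=0$.

As a function of $\xi$, the integral $\int I\,d\sigma_j$ is the Laplace transform of the unitarily invariant measure on sextuples of Hermitian matrices whose spectra have law $\sigma_j$. So it determines $\sigma_j$, and $\sigma_0=\sigma_1=\sigma/2$.
\end{proof}

\begin{lemma}\label{l:moves}
There are $r>0$ and an interior point $\bw\in\Sigma$ with six equal components, such that the following holds for all large $R$. If $\ba,\bb$ are full triples of the same parity, and $\bb-\ba$ is within distance $rR$ of $R\bw$, then $g(\bb)\ge g(\ba)$.
\end{lemma}

\begin{proof}
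For $1\le j\le k$, let $\zeta=(j,1^{j-1})$. The triple $(\zeta,\zeta,\zeta)$ and the permutations of $(\zeta,\zeta,(2j-1))$ have positive Kronecker coefficients. A \emph{move} adds the $i$-th member of such a triple to $\al^{2i-1}$ or to $\al^{2i}$, for $i=1,2,3$, where the second option is used an even number of times. By conjugation and monotonicity, a move does not decrease~$g$.

The moves generate the lattice $\mathcal L$ of all even integer sextuples with $|\al^1|+|\al^2|=|\al^3|+|\al^4|=|\al^5|+|\al^6|$. Indeed, differences of moves give $(1-j,1^{j-1})$ in any single component, and these vectors generate all integer vectors with sum zero. Modulo such vectors, a point of $\mathcal L$ is determined by $(|\al^1|+|\al^2|,|\al^2|,|\al^4|,|\al^6|)$. The moves with $j=1$ give $(1,0,0,0)$, $(1,0,1,1)$, $(1,1,0,1)$ and $(1,1,1,0)$, as needed.

Let $\bw_0$ be the sum of all moves. Its six components are equal, and have $k$ distinct positive parts. Let $\bw=\bw_0/h\in\Sigma$ be its normalization. The vector $\bb-\ba-\lfloor R/h\rfloor\bw_0\in\mathcal L$ is an integer combination of moves with coefficients $O(rR+1)$. For small $r$, it follows that $\bb-\ba$ is a sum of moves.
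\end{proof}

\subsection{Proof of Theorem~\ref{t:fixed}}
Write $\gamma=\gamma(k)$ and $v(\bu):=\prod_{l=1}^6\prod_{i<j}(u^l_i-u^l_j)/(j-i)$. For a nonzero continuous $f\ge0$ with compact support in the interior of $\Sigma$, define
\begin{equation}\label{eq:Ck}
\Lambda(f):=\frac{2^{4k^3-3k^2}}{(4k^3-1)!}\cdot\frac{\int f\,v^{-1}\,d\sigma}{\int f\,d\bu}\,,\qquad\text{and let}\quad C_k:=\sup_f\Lambda(f).
\end{equation}
On the support of $f$ we have $\dim\ba\sim n^{3k^2-3k}v(\overline\ba)$. The sum of $f(\overline\ba)$ over full triples of one parity is asymptotic to $\frac12n^{6k-3}\int f\,d\bu$. So Lemma~\ref{l:weak} gives, for either parity,
\begin{equation}\label{eq:avg}
\sum g(\ba)f(\overline\ba)\Big/\sum f(\overline\ba)=\big(\Lambda(f)+o(1)\big)\,n^\gamma.
\end{equation}
Therefore $\liminf\rB(n,k)/n^\gamma\ge C_k$. Moreover, $\sum g(\ba)\dim\ba\gg n^{4k^3-1}$, the sum has $O(n^{6k-3})$ terms, and $\dim\ba=O(n^{3k^2-3k})$. Thus $\rB(n,k)\gg n^\gamma$, and for large $n$ the maximum is attained at a full triple~$\ba_n$.

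Pass to a subsequence along which $\rB(n,k)/n^\gamma$ tends to its upper limit and $\overline\ba_n\to\bu$. Fix $\ve>0$, and let $f$ be supported very close to the interior point $(\bu+\ve\bw)/(1+\ve)$. Consider full triples $\bb$ of partitions of $\lfloor(1+\ve)n\rfloor$ which have the parity of $\ba_n$ and satisfy $f(\overline\bb)>0$. By Lemma~\ref{l:moves} with $R=\ve n$, they all have $g(\bb)\ge g(\ba_n)$. By \eqref{eq:avg}, we get $\limsup\rB(n,k)/n^\gamma\le(1+\ve)^\gamma\Lambda(f)$. So the upper limit is finite, and at most $C_k$. \qed

\section{The equilibrium measure}\label{s:eq}

From now on, $k\le\frac2\pi\sqrt n$ and $t,N,T,s$ are as in the introduction. Put
$$
\ka:=\frac{\pi s^2}{2J(s)}=\frac{s\sqrt N}{2k}\,,\qquad \tau:=\frac{\sqrt N}{s}=\frac N{2k\ka}\,,\qquad \eta:=\frac sk=\frac{2\ka}{\sqrt N}\,.
$$
The second integral for $J$ shows that $\frac\pi4\le\ka\le1$ and $\ka=1-s^2/8+O(s^4)$. Let $\te_*:=\arcsin s\le\pi s/2$, and consider the measure
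$$
d\fm(\te):=\frac\tau\pi\sqrt{s^2-\sin^2\te}\;d\te\qquad\text{on }[-\te_*,\te_*].
$$
It has mass $k$, and $\int\cos\te\,d\fm=\tau s^2/2=k\ka$. For odd $m$ let $r_m:=2\int\cos m\te\,d\fm$. Define the \emph{potential} on the closed unit disc and the \emph{energy} by
$$
U(z):=-\re\sodd\frac{r_mz^m}m\,,\qquad
\cE:=\frac12\sodd\frac{r_m^2}m=-\iint\log\tan\frac{|\te-\te'|}2\;d\fm(\te)\,d\fm(\te').
$$
Finally, let $W(\te):=U(e^{i\te})-U(1)$.

\begin{lemma}\label{l:pot}
The function $U$ is $(2/\eta)$-Lipschitz. We have
$$
0\le W(\te)\le\tau(1-\cos\te),\qquad W(\te)\ll k\log(2+|\te|/s),
$$
$$
2kU(1)=-2\cE-N(1/\ka-1),\qquad \cE\le N/2,\qquad \rF(n,k)=T\,\ka^{3N}e^{-3\cE}s^{3k-3}.
$$
\end{lemma}

\begin{proof}
The function
$$
G(z):=\frac\tau{2z}\Big(\sqrt{1-z^2e^{2i\te_*}}\,\sqrt{1-z^2e^{-2i\te_*}}-1+z^2\Big)
$$
is odd, holomorphic in the disc and continuous on its closure, and has real Taylor coefficients. For $0\le\te\le\pi/2$, we have
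$$
\re G(e^{i\te})=\tau\sqrt{(s^2-\sin^2\te)_+}\,,\qquad \im G(e^{i\te})=\tau\sin\te-\tau\sqrt{(\sin^2\te-s^2)_+}\,.
$$
The first formula shows that $G(z)=\sum r_mz^m$. By the maximum principle, $|\nabla U|=|G(z)/z|\le\tau s\le2/\eta$. Next, $W$ is even, and $W'(\te)=\im G(e^{i\te})$ is symmetric about $\pi/2$. On $[0,\pi/2]$ it lies between $0$ and $\tau\min\{\sin\te,\,s^2/\sin\te\}\ll k/(s+\te)$. This gives the bounds on~$W$.

On the support of $\fm$ we have $W=\tau(1-\cos\te)$. Thus $\cE=-\int U(e^{i\te})\,d\fm=-kU(1)-\tau k(1-\ka)$, which is the formula for $U(1)$. Since $U(i)=0$, we also have $U(1)=-W(\pi/2)=-\tau+\frac\tau2J(\sqrt{1-s^2})$. Using $\tau k\ka=N/2$ and $\tau k=NJ(s)/(\pi s^2)$, we obtain
$$
\cE=\frac N2-\frac{N\,J(s)\,J(\sqrt{1-s^2})}{2\pi s^2}=N\Phi(s)+N\log\ka.\qedhere
$$
\end{proof}

\begin{lemma}\label{l:expand}
The estimates \eqref{eq:k3} and \eqref{eq:k4} hold with $\rF$ in place of $\rB$. For $k=\lfloor\frac2\pi\sqrt n\rfloor\ge1$, we have $\rF(n,k)\ge\sqrt{n!}\,e^{-O(k)}$.
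\end{lemma}

\begin{proof}
For $s\le\frac12$, the substitution $\sin\te=su$ turns $\fm/k$ into a probability measure with density $\frac2\pi\sqrt{1-u^2}\,(1+O(s^2))$. It turns $\tan\frac{|\te-\te'|}2$ into $\frac s2|u-u'|\,(1+O(s^2))$. The semicircle law on $[-1,1]$ has logarithmic energy $\log2+\frac14$, so $\cE=k^2\big(\log\frac4s+\frac14+O(s^2)\big)$. For $s>\frac12$ this is also true, since $\cE\le N/2\ll k^2$. Further, $-N\log\ka=k^2\big(\frac12+O(s^2)\big)$ and $s=2\ka k/\sqrt N$. For $n\ge k^3$ we have $k^2s^2\ll k$, and \eqref{eq:k3} follows.

Write $t=e^{-u}$. Then $\sinh u=4k^3/n$, $N=n\coth u$ and $nT=e^{nu}\coth(u/2)^{4k^3}$. For $n\ge k^4$, the quantities $nu$, $\coth(u/2)$ and $N$ equal $4k^3$, $n/2k^3$ and $n^2/4k^3$, respectively, up to factors $e^{O(1/k^2)}$. This gives \eqref{eq:k4}.

For $k=\lfloor\frac2\pi\sqrt n\rfloor$, we have $t\asymp1/k$, $s\asymp 1$, $N=n+O(1)$ and $\log T=n\log(8ek^3/n)+O(k)$. Since $\ka\ge\frac\pi4$ and $\cE\le N/2$, we get $\log\rF\ge\frac n2\log\frac ne-O(k)$.
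\end{proof}

\section{Upper bounds on characters}\label{s:upper}

By Theorem~\ref{t:fixed} and Lemma~\ref{l:expand}, the ratio $\rB(n,k)/\rF(n,k)$ is bounded away from $0$ and $\infty$ for each fixed~$k$. \emph{In proving the inequalities of Theorem~\ref{t:main}, we therefore assume that $k$ exceeds a large universal constant.}

For $\la\in\cH(n,k)$ with $d=d(\la)$ and Frobenius coordinates $a_j,b_j$, let
$$
w(\la):=\prod_{j=1}^d\Big(1+\eta^2\big(a_j-\tfrac n{2d}\big)^2\Big)\Big(1+\eta^2\big(b_j-\tfrac n{2d}\big)^2\Big)\;\ge\;1.
$$

\begin{thm}\label{t:char}
For large $k$ and all $\la\in\cH(n,k)$, we have $\|\chi^\la\|\le e^{O(k)}\,\rF(n,k)^{1/3}\,w(\la)^{-2}$.
\end{thm}

By \eqref{eq:holder}, this gives the upper bound in Theorem~\ref{t:main}. The weight $w(\la)$ is needed for the lower bound.

\subsection{Orders of magnitude}
Let $\de:=1-t$. From \eqref{eq:tNT} and $n\ge k^2$, we have
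\begin{equation}\label{eq:orders}
n\asymp\frac{k^3t}\de\,,\qquad N\asymp\frac{k^3t}{\de^2}\,,\qquad t\gg\frac1k\,,\qquad s^2\asymp\frac{\de^2}{kt}\,,\qquad \eta\ll\frac\de k\,.
\end{equation}
The symbol $E_m$ stands for $\exp\big(Km(s^2+\de/\sqrt k)\big)$, where the universal constant $K$ may change from line to line. Then $t^mE_m=t_1^m$ with $t_1\ll t$ and $1-t_1\ge\de/2$. Indeed, if $t\le k^{-1/2}$ then $t_1\le\frac12$, and otherwise $s^2\ll\de/\sqrt k$. Thus, for bounded $j,r\ge1$,
\begin{equation}\label{eq:sums}
\sum_{m\ge j}m^{r-1}t^mE_m\ll t^j\de^{-r}.
\end{equation}
Together with \eqref{eq:orders}, this gives
\begin{equation}\label{eq:errors}
k^3\sum_{m\ge2}\frac{t^m}m\,E_m\,\big(m^4s^4+m^2s\eta+m^3\eta^3+m^6s^6\big)\;\ll\; k+kt+1+\frac1t\;\ll\; k.
\end{equation}
We also use the function
$$
L(\te):=\sum_{m\ge1}\frac{t^m}m(1-\cos m\te)=\frac12\log\Big(1+\frac{2t(1-\cos\te)}{\de^2}\Big),
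$$
which is increasing in $|\te|$. For a universal $c_0>0$, it satisfies
\begin{equation}\label{eq:L}
2\sodd\frac{t^m}m(1-\cos m\te)=L(\te)+L(\pi)-L(\pi+\te)\;\ge\; L(\te)\;\ge\;\frac12\log\Big(1+\frac{c_0|\te|^2}{ks^2}\Big).
\end{equation}

\subsection{Pointwise estimates}
Let $1\le d\le k$. Call $(x,y)\in\mathbb C^d\times\mathbb C^d$ \emph{admissible} if all $\log|x_i|$ and $-\log|y_i|$ lie in $[\eta/2,3\eta/2]$. Append \emph{dummy variables} $x_i=1$, $y_i=-1$ for $d<i\le k$. They do not change $p_m(x|y)$, and they are not included in $\Delta(x,y)$. Write
$$
(x_1,\dots,x_k,y_1,\dots,y_k)=\big(e^{\ve_j+i\te_j}\big)_{1\le j\le2k}\,,\qquad \bar\ve:=\frac1{2d}\sum_j\ve_j\,.
$$
Let $P_m:=p_m(x|y)/2k$, and let $P_m^\circ$ be the same quantity with all $\ve_j$ replaced by~$0$. Put
$$
Q:=2k^2\sum_{m\text{ even}}e^{-m\eta}\,|P_m^\circ|^2/m\;\ge\;0 .
$$
We bound the two factors in \eqref{eq:frob} separately. The terms $Q$ and $W$ will cancel in the product.

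\begin{lemma}\label{l:det}
For admissible $(x,y)$ and every angle $\te_0$, we have
$$
\log|\Delta(x,y)|\le-d\log\eta-\cE-N\Big(\frac1\ka-1\Big)+\sum_{j=1}^{2k}W(\te_j-\te_0)-Q+O(k).
$$
\end{lemma}

\begin{proof}
Let $q:=e^{-\eta}$. Note that $|e^{\ve+i\te}\mp e^{\ve'+i\te'}|^2=2e^{\ve+\ve'}\big(\cosh(\ve-\ve')\mp\cos(\te-\te')\big)$. We have $|\ve-\ve'|\le\eta$ for the factors in the numerator of $\Delta$, and $|\ve-\ve'|\ge\eta$ for those in the denominator. So replacing every factor by $|1\mp qe^{i(\te-\te')}|$ gives an upper bound on $|\Delta|$, up to $e^{O(k^2\eta)}=e^{O(k)}$. Expanding the logarithms, we get
$$
\log|\Delta(x,y)|\le-d\log(1-q)-\frac12\sum_{m\ge1}\frac{q^m}m\,|2kP_m^\circ|^2+O(k).
$$
The even $m$ contribute $-Q$. For odd $m$, we have $2kP_m^\circ=\sum_je^{im\te_j}$. Apply the inequality $-\frac12|Z|^2\le\frac12r_m^2-r_m\re Z$ to $Z=q^{m/2}\sum_je^{im(\te_j-\te_0)}$. By Lemma~\ref{l:pot}, the odd $m$ contribute at most
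$$
\cE+\sum_jU\big(q^{1/2}e^{i(\te_j-\te_0)}\big)=\cE+2kU(1)+\sum_jW(\te_j-\te_0)+O(k).
$$
It remains to substitute the value of $U(1)$.
\end{proof}

\begin{lemma}\label{l:cubic}
For all angles $\te_1,\dots,\te_{2k}$, we have
$$
\sum_{m\ge1}\frac{t^m}m|P_m^\circ|^3\le\sodd\frac{t^m}m-\frac1{32k^2}\sum_{i,j=1}^{2k}L(\te_i-\te_j).
$$
\end{lemma}

\begin{proof}
Fix $m$. Let $u$ and $v$ be the averages of $e^{im\te_j}$ over $j\le k$ and over $j>k$. Put $P:=P_m^\circ=\frac12(u-(-1)^mv)$ and $P':=\frac12(u+(-1)^mv)$. Since $|P|^2+|P'|^2\le1$, we have
$$
|P|^2-|P|^3\ge\tfrac12|P|^2(1-|P|^2)\ge\tfrac12\big(\im P\overline{P'}\big)^2=\tfrac18(\im u\bar v)^2.
$$
Let $\varphi=\te_i-\te_j$ for uniform random $i\le k<j$, so that $u\bar v=\Ex e^{im\varphi}$. The variance of $\sin m\varphi$ is at most $1-|uv|^2\le Y:=2-|u|^2-|v|^2$. Thus $(\im u\bar v)^2\ge\Ex\sin^2m\varphi-Y$. Also, $|P|^2=\frac12\Ex(1-\cos m(\pi+\varphi))-\frac14Y$. Therefore,
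$$
|P|^3\le\tfrac12\Ex\big(1-\cos m(\pi+\varphi)\big)-\tfrac1{16}\Ex(1-\cos2m\varphi)-\tfrac18Y.
$$
Multiply by $t^m/m$ and sum over $m$. The result is
$$
\sum_{m}\frac{t^m}m|P_m^\circ|^3\le\frac12\Ex L(\pi+\varphi)-\frac1{16}\Ex L(2\varphi)-\frac1{8k^2}\Big(\sum_{i,j\le k}+\sum_{i,j>k}\Big)L(\te_i-\te_j).
$$
Now $L(2\varphi)\ge L(\varphi)$ if $|\varphi|\le\pi/2$, and $L(2\varphi)\ge L(\pi+\varphi)$ otherwise. In both cases $L(\pi)-L(\pi+\varphi)+L(2\varphi)\ge L(\varphi)$. So the first two terms on the right add up to at most $\frac12L(\pi)-\frac1{16}\Ex L(\varphi)$. Since $\frac12L(\pi)=\sodd t^m/m$, the lemma follows.
\end{proof}

Denote by $p(x|y)$ the class function $\rho\mapsto p_\rho(x|y)$, and let $\wW(\te):=W(\te)+2\log(1+|\te|/s)$.

\begin{lemma}\label{l:norm}
For admissible $(x,y)$, there is an angle $\te_0$ such that
$$
\log\|p(x|y)\|\le n\bar\ve+\frac13\log T+N\Big(\log\ka+\frac1\ka-1\Big)-\sum_{j=1}^{2k}\wW(\te_j-\te_0)+Q+O(k).
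$$
\end{lemma}

\begin{proof}
By homogeneity, we may rescale the original $2d$ variables so that $\bar\ve=0$ and $|\ve_j|\le2\eta$. Note that $\log\ka+1/\ka-1\ge0$.

Let $\omega>0$ satisfy $|\log\omega|\ll s^2$, and put $u_m:=|P_m|^3\omega^{-3m}\le E_m$. Then $u_mt^m\le1$ and $\|p(x|y)\|^3=\omega^{3n}\,[z^n]\exp\big(8k^3\sum u_mz^m/m\big)$. By \eqref{eq:coef},
\begin{equation}\label{eq:start}
\log\|p(x|y)\|\le n\log\omega+\frac13\log(8k^3T)+\frac{8k^3}3\Big(\sum_{m\ge1}\frac{u_mt^m}m-\sodd\frac{t^m}m\Big).
\end{equation}
For $u\ge0$ and any constant $0<K\le k$, we have $k\log(1+u/k)\ge K\log(1+u/K)$. Taking $K$ large, we deduce from \eqref{eq:L} and Lemma~\ref{l:pot} that
\begin{equation}\label{eq:LW}
\tfrac1{12}k^2L(\te)\ge\wW(\te)+k\log(1+|\te|/s)-O(k).
\end{equation}
Let $S:=\min_{\te_0}\sum_jL(\te_j-\te_0)$, and let $K_1$ be a large constant.

\smallskip
\emph{Case 1: $S\ge K_1$.} Take $\omega=1$, and let $\te_0$ attain the minimum. We have $u_m\le|P_m^\circ|^3+O(m\eta E_m)$. By \eqref{eq:sums}, the error terms contribute $O(n\eta)=O(k^{3/2})$ to \eqref{eq:start}. The double sum in Lemma~\ref{l:cubic} is at least $2kS$. Using \eqref{eq:LW}, we get
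$$
\log\|p(x|y)\|-\tfrac13\log T\le-\tfrac16k^2S+O(k^2)\le-\sum_j\wW(\te_j-\te_0)-\tfrac1{12}k^2S+O(k^2).
$$
This is enough when $K_1$ is large.

\smallskip
\emph{Case 2: $S<K_1$.} By \eqref{eq:L} and $\prod(1+c_j)\ge1+\sum c_j$, we have $\sum_j|\te_j-\te_0|^2\ll ks^2$ for some $\te_0$. The same then holds for the angle $\te_0$ which minimizes $\sum_j(1-\cos(\te_j-\te_0))$. Take this angle, and rotate all variables so that $\te_0=0$. With $\te_j\in[-\pi,\pi]$, we now have
$$
\sum_j\te_j^2\ll ks^2,\qquad\sum_j|\te_j|\ll ks,\qquad\sum_j\sin\te_j=0,\qquad P_1^\circ\ge0.
$$
Put $A_m:=\frac1{2k}\sum_j(1-\cos m\te_j)\ll m^2s^2$.

\emph{Odd $m$.} Here $\re P_m^\circ=1-A_m$ and $\im P_m^\circ=\frac1{2k}\sum_j(\sin m\te_j-m\sin\te_j)\ll m^2s^2$. Hence
$$
1-A_m\le|P_m^\circ|\le\tfrac12(1+|P_m^\circ|^2)=1-A_m+O(m^4s^4).
$$
Since $\sum\ve_j=0$, we also have
$$
P_m-P_m^\circ=\frac m{2k}\sum_j\ve_j(e^{im\te_j}-1)+O(m^2\eta^2E_m)\ll m^2s\eta E_m.
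$$
Choose $\omega:=\ka\exp(|P_1|/\ka-1)\ge|P_1|$, so that $u_1\le1$. As $P_1^\circ=1-A_1$, we get
\begin{equation}\label{eq:omega}
\log\omega=\log\ka+\frac1\ka-1-\frac{A_1}\ka+O(s\eta)=-A_1+O(s^4+s\eta).
\end{equation}
We have $|P_m|^3-1\ll m^2s^2E_m$ and $\omega^{-3m}-1\ll ms^2E_m$. Expanding both to the first order gives
\begin{equation}\label{eq:um}
u_m=1-3(A_m-mA_1)+O\big((m^4s^4+m^2s\eta)E_m\big)\qquad\text{for odd } m\ge3.
\end{equation}

\emph{Even $m$.} Let $\phi:=\frac1{2k}\big(\sum_{j\le k}\te_j-\sum_{j>k}\te_j\big)\ll s$. Then $|P_m^\circ-im\phi|\le K_2m^2s^2$ for a constant $K_2$, and $P_m-P_m^\circ\ll m\eta E_m$. By \eqref{eq:sums} and \eqref{eq:errors}, the even terms contribute $O(k+k^3t^2|\phi|^3/\de^3)$ to \eqref{eq:start}. We claim that this is at most $Q+O(k)$.

If $|\phi|\le4K_2s^2$, the contribution is $O(k)$ by \eqref{eq:orders}. Otherwise, put $M:=|\phi|/(2K_2s^2)$, so $2\le M\ll1/\eta$. For even $m\le M$ we have $|P_m^\circ|\ge m|\phi|/2$. Thus $Q\gg k^2\phi^2M^2\gg Z^4$, where $Z:=\sqrt k\,|\phi|/s$. On the other hand, $k^3t^2|\phi|^3/\de^3\ll Z^3$ by \eqref{eq:orders}. This proves the claim.

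\emph{Summation.} Substitute \eqref{eq:omega} and \eqref{eq:um} into \eqref{eq:start}. Using \eqref{eq:errors}, $ns\eta\ll k$ and $n\le N$, we obtain the inequality of the lemma with $\wW$ replaced by
$$
V(\te):=\frac n{2k}\Big(\frac1\ka-1\Big)(1-\cos\te)+4k^2\sodd\frac{t^m}m(1-\cos m\te).
$$
It remains to check that $V\ge\wW-O(1)$. By \eqref{eq:L} and \eqref{eq:LW}, there is a constant $K_3$ such that $V\ge2k^2L\ge\wW$ for $|\te|\ge K_3s$. For $|\te|\le K_3s$, use $1-\cos m\te=m^2(1-\cos\te)+O(m^4s^4)$ for $m\ge3$, and $N=8k^3\sodd mt^m$. This gives
$$
V(\te)=\tau(1-\cos\te)-\frac{N-n}{2k}\Big(\frac1\ka-1\Big)(1-\cos\te)+O(1).
$$
The middle term is $O((N-n)s^4/k)=O(1)$ by \eqref{eq:errors}. The first term is at least $W(\te)=\wW(\te)-O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:char}}
Conjugation of $\la$ changes neither side, so assume $\sum a_j\ge\sum b_j$. Let $G(x,y):=p(x|y)\,\Delta(x,y)$. This is a holomorphic function of $2d$ variables with values in class functions. Put
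$$
\Psi(x,y):=\max_{\te_0}\prod_j\big(1+|\te_j-\te_0|/s\big)^{-2},
$$
where the product omits the dummy variables. In each dummy pair, one angle is at distance at least $\pi/2$ from $\te_0$. So Lemmas~\ref{l:det} and~\ref{l:norm} give, for admissible $(x,y)$,
\begin{equation}\label{eq:G}
e^{-n\bar\ve}\,\|G(x,y)\|\le e^{O(k)}\,T^{1/3}\ka^Ne^{-\cE}\,\eta^{-d}s^{k-d}\,\Psi(x,y).
\end{equation}
Moving all angles by at most $s$ changes the product in $\Psi$ by a factor $e^{O(k)}$. In particular, at this cost we may restrict $\te_0$ to $O(1/s)$ equally spaced values. Hence the mean of $\Psi$ over the torus $\mathbb T:=\{|x_i|=e^\eta,\ |y_i|=e^{-\eta}\}$ is at most $e^{O(k)}s^{2d-1}$.

Consider the operator $\mathcal D:=\prod_z\big(1+\eta^2(z\partial_z-\frac n{2d})^2\big)^2$, where $z$ runs over the $2d$ variables. At a point $(z_j)\in\mathbb T$, we have
$$
\mathcal DG=\prod_j\big(1+\eta^2\partial_{\xi_j}^2\big)^2\Big[e^{-\frac n{2d}\sum\xi_j}\,G(z_1e^{\xi_1},\dots,z_{2d}e^{\xi_{2d}})\Big]_{\xi=0}.
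$$
For $|\xi_j|\le\eta/2$ the argument of $G$ is admissible, and the norm of the bracket is the left side of \eqref{eq:G}. By Cauchy's estimates, $\|\mathcal DG\|$ is bounded on $\mathbb T$ by the right side of \eqref{eq:G}.

By \eqref{eq:frob}, the coefficient of $x^ay^b$ in $\mathcal DG$ is $w(\la)^2\chi^\la$. Since $\mathcal DG$ is antisymmetric in $x$ and in $y$,
$$
w(\la)^2\chi^\la=\frac1{d!^2}\int_{\mathbb T}\mathcal DG\,\det\big(x_i^{-a_j}\big)\det\big(y_i^{-b_j}\big),
$$
with the uniform probability measure on $\mathbb T$. By Hadamard's inequality, the product of the two determinants has modulus at most $d^de^{-\eta\sum(a_j-b_j)}\le d^d$. The triangle inequality now gives
$$
w(\la)^2\|\chi^\la\|\le e^{O(k)}\,T^{1/3}\ka^Ne^{-\cE}\cdot\frac{d^d}{d!^2}\Big(\frac ks\Big)^ds^{k-d}s^{2d-1}\le e^{O(k)}\,T^{1/3}\ka^Ne^{-\cE}s^{k-1},
$$
because $d^dk^d/d!^2\le e^{2k}$. By Lemma~\ref{l:pot}, this is the desired bound. \qed

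\section{Lower bounds on Kronecker coefficients}\label{s:lower}

We evaluate the triple Cauchy identity at one point, where the variables are distributed according to~$\fm$.

\subsection{The test point}
Cut $[-\te_*,\te_*]$ into consecutive intervals $I_1,\dots,I_k$ of $\fm$-measure one. Let $\te_j:=\int_{I_j}\te\,d\fm$ and $x_j:=e^{i\te_j}$, and put $X:=(x|x)$.

\begin{lemma}\label{l:schur}
For all $\la\in\cH(n,k)$, we have $|s_\la(X)|\le e^{\cE+O(k)}s^k$.
\end{lemma}

\begin{proof}
The density of $\fm$ is at most $\frac\tau\pi s\cos\te$. By Jensen's inequality,
\begin{equation}\label{eq:sec}
\sum_j\sec\te_j\le\int\sec\te\,d\fm\le\tau s^2\le2k.
\end{equation}
Since $|x_i+x_j|^2\ge4\cos\te_i\cos\te_j$, the squared moduli of the entries of the matrix in \eqref{eq:MV} add up to at most $3k^2$. By Hadamard's inequality and AM--GM, its determinant has modulus at most $(3k)^k$. So it suffices to show that $\log|\Delta(x,x)|\ge-\cE+k\log(k/s)-O(k)$.

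Let $h_1(u):=\log\sin\frac{|u|}2$ and $h_2(u):=-\log\cos\frac u2$, for $|u|<\pi$. Write $\iint h$ for the integral of $h(\te-\te')$ with respect to $\fm\times\fm$. Then $\iint(h_1+h_2)=-\cE$, and
$$
\log|\Delta(x,x)|=\sum_{i\ne j}h_1(\te_i-\te_j)+\sum_{i,j}h_2(\te_i-\te_j)-k\log2.
$$
The function $h_1$ is concave on $(0,\pi)$, so $h_1(\te_i-\te_j)\ge\iint_{I_i\times I_j}h_1$ for $i\ne j$. The diagonal cells satisfy $\sum_j\iint_{I_j\times I_j}h_1\le\sum_j\log|I_j|\le k\log(\pi s/k)$. Thus the first sum is at least $\iint h_1+k\log(k/s)-O(k)$.

The function $h_2$ is nonnegative and increasing in $|u|$. Hence $\iint_{I_i\times I_j}h_2\le h_2(\te_{j+1}-\te_{i-1})$ for $2\le i\le j\le k-1$. The cells which involve $I_1$ or $I_k$ contribute $O(k)$, by \eqref{eq:sec} and $h_2(\te-\te')\le\log(2\sec\te')$. Thus the second sum is at least $\iint h_2-O(k)$.
\end{proof}

\begin{lemma}\label{l:saddle}
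For $X_1=X_2=X_3=X$, the sum \eqref{eq:cauchy} is real and at least $T\ka^{3N}e^{-O(k)}$.
\end{lemma}

\begin{proof}
The angles $\te_j$ are symmetric about $0$. So $p_m(X)=0$ for even $m$, and $p_m(X)=2kP_m$ for odd $m$, where $P_m=\frac1k\sum_j\cos m\te_j$. Jensen's inequality gives $P_1\ge\ka$. Since $|\te_j|\ll s$, the real numbers $u_m:=P_m^3P_1^{-3m}$ satisfy $u_1=1$ and
\begin{equation}\label{eq:um2}
u_m-1\ll m^2s^2E_m\,,\qquad u_m-1=-3(m^2-m)(1-P_1)+O(m^4s^4E_m).
\end{equation}
In the strip $|\re\zeta|\le\de/\sqrt k$, let $f:=f_0+f_1$, where
$$
f_0(\zeta):=8k^3\sodd\frac{t^me^{m\zeta}}m-n\zeta,\qquad f_1(\zeta):=8k^3\sodd(u_m-1)\frac{t^me^{m\zeta}}m\,.
$$
For any real $\zeta_0$ in the strip, the sum \eqref{eq:cauchy} equals
\begin{equation}\label{eq:contour}
\frac{P_1^{3n}\,t^{-n}}{2\pi}\int_{-\pi}^\pi e^{f(\zeta_0+i\te)}\,d\te.
\end{equation}
We have $f_0'(0)=0$ and $f_0''(0)=N$. By \eqref{eq:orders}, \eqref{eq:sums} and \eqref{eq:um2}, in the strip we have $f_0'''\ll N/\de$ and
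$$
f_1^{(j)}\ll k^2t^2\de^{-j}\ll N\de^{2-j}/k\qquad\text{for } 0\le j\le3.
$$
Thus $f''=N(1+O(k^{-1/2}))$ at real points of the strip, and $f'(0)\ll N\de/k$. So $f'$ has a real zero $\zeta_0\ll\de/k$, and $f(\zeta_0)=f(0)+O(N\de^2/k^2)=f(0)+O(k)$.

By \eqref{eq:L} with $te^{\zeta_0}$ in place of $t$, for $|\te|\le\pi$ we have
$$
f_0(\zeta_0)-\re f_0(\zeta_0+i\te)\gg k^3\log(1+t\te^2/\de^2).
$$
Since $f_1'(\zeta_0)$ is real, the same difference for $f_1$ is $O\big(k^2t^2\min\{1,\te^2/\de^2\}\big)$, which is smaller by a factor $O(1/k)$. Put $\te=v/\sqrt N$. By Bernoulli's inequality, $|e^{f(\zeta_0+i\te)-f(\zeta_0)}|\le(1+cv^2)^{-1}$ for a universal $c>0$. For fixed $v$ and $k\to\infty$, the function $e^{f(\zeta_0+i\te)-f(\zeta_0)}$ tends to $e^{-v^2/2}$ uniformly in $n$, because $f'''\ll N/\de$ and $\de\sqrt N\gg k$. By dominated convergence, the integral in \eqref{eq:contour} is at least $e^{f(\zeta_0)}/\sqrt N$ for large~$k$.

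Finally, $t^{-n}e^{f_0(0)}=nT$ and $n\gg\sqrt N$. By \eqref{eq:um2} and \eqref{eq:errors},
$$
f_1(0)=-3(N-n)(1-P_1)+O(k)\ge3(N-n)\log P_1-O(k).
$$
So \eqref{eq:contour} is at least $TP_1^{3N}e^{-O(k)}\ge T\ka^{3N}e^{-O(k)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
The upper bound was proved in Section~\ref{s:upper}. For the lower bound, note that $\sum_{a\in\mathbb Z}(1+\eta^2(a-u)^2)^{-1}\ll1/\eta$ for all real $u$. One of the $2d$ Frobenius coordinates is determined by the others, and they can be reordered in $d!^2$ ways. Hence
$$
\sum_{\la\in\cH(n,k)}\frac1{w(\la)}\le\sum_{d=1}^k\frac{e^{O(d)}}{d!^2}\Big(\frac ks\Big)^{2d-1}\le e^{O(k)}s^{1-2k}.
$$
Write $\rB=\rB(n,k)$ and $\rF=\rF(n,k)$. By \eqref{eq:holder} and Theorem~\ref{t:char},
$$
\sum_{\la,\mu,\nu\in\cH(n,k)}g(\la,\mu,\nu)\le\rB^{1/2}\Big(\sum_{\la\in\cH(n,k)}\|\chi^\la\|^{1/2}\Big)^3\le e^{O(k)}\,\rB^{1/2}\,\rF^{1/2}s^{3-6k}.
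$$
By Lemmas~\ref{l:schur} and~\ref{l:saddle}, the sum on the left is at least
$$
e^{-O(k)}\,T\ka^{3N}e^{-3\cE}s^{-3k}=e^{-O(k)}\,\rF\,s^{3-6k}.
$$
Therefore $\rB\ge e^{-O(k)}\rF$. The last assertion of the theorem follows from Lemma~\ref{l:expand}, since $\rB(n,k)$ is nondecreasing in $k$ and at most $\sqrt{n!}$. \qed

\subsection{Proofs of the corollaries}
Only finitely many pairs with $n\ge k^3$ have $k>\frac2\pi\sqrt n$. So Corollary~\ref{c:explicit} follows from Theorem~\ref{t:main} and Lemma~\ref{l:expand}.

For Corollary~\ref{c:conj}, equation \eqref{eq:k4} gives
$$
\log\rB(n,k)=\gamma(k)\log n-12k^3\log k+O(k^3)\qquad\text{for } n\ge k^4.
$$
The first claim follows, since $\gamma(k)\ge4k^3-4k^2$. The second claim follows for $k^4\le n\le k^{k/c}$, since then $ck^2\log n\le k^3\log k$. For $k^2\le n\le k^4$, we have $\rB(n,k)\le\rB(k^4,k)=k^{(4+o(1))k^3}\le n^{3k^3}$. For $2\le n\le k^2$, we have $\rB(n,k)\le n!\le n^{k^2}$. \qed

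\section{Final remarks and open problems}\label{s:finrem}

\subsection{}
Several of our tools have a history. For bounded number of rows, the weak convergence of Kronecker coefficients to the spectral law of the marginals of a random tensor is the semiclassical limit described in~\cite{CDKW}. Lemma~\ref{l:weak} is its analogue for hook Schur functions. Manivel \cite{Man2} used monotonicity to compare the growth of stretched Kronecker coefficients, and the combination of monotonicity with conjugation is taken from \cite[\S5]{PP2}. Cubic character sums and H\"older's inequality also appear in \cite{Slo}, where the characters are estimated in a different way. Lemma~\ref{l:det} follows the standard smoothing argument for Coulomb gases.

\subsection{}
For $k=1$, the polytope $\Sigma$ is the unit cube, and $\sigma$ is uniform on an inscribed tetrahedron of volume $\frac13$. Formula \eqref{eq:Ck} gives $C_1=1$, in agreement with the known coefficients for three hooks. Equation \eqref{eq:k4} gives $C_k$ up to a factor $e^{O(k)}$. We do not know the value of $C_2$ in $\rB(n,2)\sim C_2\,n^{16}$. For comparison, the upper bound in Theorem~\ref{t:PP} has exponent $146$ in this case.

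\subsection{}
Fix $k$, and let $n\equiv k\pmod 2$ be large. Then some self-conjugate $\la\vdash n$ with $d(\la)=k$ has $g(\la,\la,\la)=\Theta(n^{\gamma(k)})$, cf.\ \cite[Cor.~5.4]{PP2}. Indeed, take $\bb=n\bw+O(1)$ with six equal components. By \eqref{eq:avg}, there is a full triple $\ba$ of partitions of $\lfloor\ve n\rfloor$ with the same parity and $g(\ba)\gg(\ve n)^{\gamma(k)}$. For a small fixed $\ve$, Lemma~\ref{l:moves} gives $g(\bb)\ge g(\ba)$. It would be interesting to prove the lower bound of Theorem~\ref{t:main} for such triples, uniformly in~$k$.

\subsection{}
When $k\to\infty$, we do not determine the term of order $k$ in $\log\rB(n,k)$. For the unrestricted maximum, the corresponding term of order $\sqrt n$ is given by the preprints \cite{AE} and \cite{Slo} taken together. Does $\frac1k\log\big(\rB(n,k)/\rF(n,k)\big)$ converge whenever $k\to\infty$ and both $s$ and $t$ converge?

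\end{document}
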